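# Almost-Sure Synchronization of Wait-Only Broadcast Protocols: One Target State is Decidable, Two are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Wait-Only broadcast protocol, arbitrarily many copies of a finite automaton communicate by broadcast, and no state can both send and receive. Guillou, Sangnier and Sznajder proved that one can decide whether *some* execution gathers all processes in a given state. We ask whether the processes gather *with probability one* under a random scheduler, whatever their number, and we determine exactly for which kinds of target this is decidable. The problem is decidable and Ackermann-hard for a single waiting state, and it is decidable for any set of action states. It is undecidable in all other cases, already for two waiting states. Almost-sure termination is undecidable too. In contrast, all $\omega$-regular properties can be verified under a scheduler that is adversarial but fair.

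## 1 Introduction

A distributed protocol is usually meant to work with any number of participants, so verifying it means checking infinitely many systems at once. This is impossible in general [2], but it can become possible when the processes are anonymous finite automata with a simple means of communication, such as rendezvous [9]. Broadcast protocols [4] lie at the limit of this approach. Coverability is decidable for them, but liveness is not [5]. Neither is synchronization, which asks whether all processes can be brought to a given state [12].

*Wait-Only* protocols [10, 11] divide the states into action states, which only send, and waiting states, which only receive. They model threads that sleep on a condition variable until another thread calls `notifyAll`. Guillou, Sangnier and Sznajder [12] showed that this restriction restores decidability. Using Vector Addition Systems with States (VASS), they proved that synchronization is Ackermann-complete and that repeated coverability is in ExpSpace.

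Both problems ask for one execution with one number of processes. To call a protocol correct, one needs a guarantee that the processes *will* gather, for every number of processes. Requiring this of all executions would reject any protocol that retries after a failed attempt. The standard requirement, used in particular for population protocols [1], is that the goal be reached with probability one under a random scheduler. Equivalently, the goal must remain reachable from every reachable configuration: it must be a *home space*.

For Petri nets and related models, this stronger requirement is decidable. Esparza, Ganty, Leroux and Majumdar decide the correctness of population protocols [7], as well as their almost-sure action-based LTL properties [6]. Jančar and Leroux decide the home-space problem for Petri nets and arbitrary semilinear sets [16]. Esparza and Krasotin decide almost-sure termination of length-preserving systems with an effectively regular reachability relation [8]. These results do not transfer to Wait-Only protocols. The VASS of [12] guesses the future of the sleeping processes, and its wrong guesses create dead ends that the network does not have. We show that the difference is real, and we locate the boundary of decidability.

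**Contributions.** We obtain the following results for Wait-Only broadcast protocols.

- **Decidable targets.** Almost-sure synchronization on one waiting state is decidable and Ackermann-hard (Section 4). The main step is an interpolation theorem: if every reachable configuration can synchronize, then a Presburger set lies between the reachable configurations and those that can synchronize. The problem is also decidable for any set of action states (Section 5).
- **Undecidable targets.** The problem is undecidable for every other kind of target, even with deterministic receptions (Section 6). So are almost-sure termination and the correctness of consensus protocols.
- **Liveness.** Every $\omega$-regular property can be checked over the fair executions. With a random scheduler, one can decide whether a transition is almost surely taken infinitely often, but not whether it is almost surely taken finitely often (Section 7).

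All decidability results rest on a description of the whole reachability relation by a VASS (Section 3), which adapts the summaries of [12]. Presburger certificates for almost-sure properties were used for systems without broadcast in [3], and our undecidability proof uses the weak computation of polynomials of Rabin and Hack [14]. Our algorithm for one waiting state is an enumeration, and we leave open whether the Ackermann lower bound is tight.

## 2 Model and Verification Problems

We view $\mathbb N^E$ as the set of multisets over a finite set $E$, ordered componentwise. We write $|C|$ for the size of a multiset and $\mathrm{supp}(C)$ for its support, and we identify an element with the corresponding singleton. A *Presburger set* is a set of vectors definable in Presburger arithmetic.

### 2.1 Broadcast Networks

**Definition 2.1.** A *protocol* $P=(Q,\Sigma,q_{in},T)$ has finite sets $Q$ of states and $\Sigma$ of messages, an initial state $q_{in}$, and a set $T$ of *broadcasts* $(q,!!m,q')$ and *receptions* $(q,?m,q')$. A state with an outgoing reception is a *waiting state*, and the others are *action states*. These sets are denoted $Q_W$ and $Q_A$. The protocol is *Wait-Only* if no broadcast leaves a waiting state.

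All our protocols are Wait-Only and have $q_{in}\in Q_A$. A process is *awake* in an action state and *asleep* in a waiting state. Let $\delta(p,m)$ be the set of states $p'$ with $(p,?m,p')\in T$, or $\{p\}$ if there is no such state.

A *configuration* is a multiset $C\in\mathbb N^Q$. In a step with the broadcast $(q,!!m,q')$, one process moves from $q$ to $q'$, and every other process moves from its state $p$ to some state of $\delta(p,m)$. We write $C\xrightarrow{w}C'$ for a *run* whose sequence of broadcasts is $w$, and $C\to^*C'$ if there is such a run. We follow individual processes along a run whenever this is convenient. A configuration that allows no step is *terminal*.

The *initial* configurations are the $n\cdot q_{in}$ with $n\ge2$, and an *execution* is a finite or infinite run starting in one of them. The set of configurations that occur in executions is denoted $\mathit{Reach}$.

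**Remark 2.2.** The convention $n\ge 2$ is the usual one for population protocols. Our decidability proofs work for any Presburger set of initial configurations. The convention is used only in the lower bounds, where a lone process could fall asleep outside the target.

### 2.2 Verification Problems

For each $n$, a random scheduler turns the network into a finite Markov chain. Every possible step has positive probability, and terminal configurations repeat forever. The exact probabilities play no role. For $F\subseteq Q$, let $\mathit{Sync}_F$ be the set of configurations with support in $F$, and let $\mathit{Good}_F$ be the set of configurations that can reach $\mathit{Sync}_F$.

> **AS-Synchro**
> **Input:** A Wait-Only protocol $P$ and a target $F\subseteq Q$.
> **Question:** For every $n\ge2$, is $\mathit{Sync}_F$ visited infinitely often with probability one?

> **AS-Termination**
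> **Input:** A Wait-Only protocol $P$.
> **Question:** For every $n\ge2$, is a terminal configuration reached with probability one?

If $F\subseteq Q_W$, the configurations of $\mathit{Sync}_F$ are terminal, so AS-Synchro simply asks that they be reached. A finite Markov chain almost surely enters a bottom strongly connected component and visits all its elements infinitely often. Hence, for every $F$,

$$\text{AS-Synchro holds}\iff \mathit{Reach}\subseteq\mathit{Good}_F .$$

The problem Synchro of [12] asks instead whether $\mathit{Sync}_{\{q_f\}}$ can be reached from $n\cdot q_{in}$ for some $n\geq 1$.

**Example 2.3.** Take the transitions $(q_{in},!!a,q_f)$, $(q_{in},!!b,p)$, $(p,?a,q_f)$ and $(q_f,?b,q_{in})$. Synchro holds, but AS-Synchro fails for $\{q_f\}$, since all processes may broadcast $b$ and stay in $p$. Adding $(p,?b,q_{in})$ repairs the protocol. In every reachable configuration outside the target, some process is now awake, and the awake processes can finish by broadcasting $a$ in turn.

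**Theorem 2.4.** *Fix $n_W,n_A\in\mathbb N$, not both zero. AS-Synchro for targets made of $n_W$ waiting states and $n_A$ action states is decidable if and only if $n_W=0$ or $(n_W,n_A)=(1,0)$. AS-Termination is undecidable.*

This combines Theorems 4.7, 5.1 and 6.5.

### 2.3 Vector Addition Systems with States

A VASS is a finite automaton whose transitions add integer vectors to counters that must stay nonnegative. A set $X\subseteq\mathbb N^e$ is a *VASS set* if there is a VASS with locations $\ell_0,\ell_1$ such that

$$X=\{x\mid (\ell_1,(x,\mathbf 0))\text{ is reachable from }(\ell_0,\mathbf 0)\}.$$

By standard constructions, Presburger sets are VASS sets, and VASS sets are effectively closed under product, intersection and projection. We use three published results.

**Theorem 2.5.**

- **(V1)** *Emptiness of a VASS set is decidable* [19].
- **(V2)** *Every VASS set $X\subseteq\mathbb N$ is a Presburger set* [15].
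- **(V3)** *One can decide whether a given Presburger set is included in a given VASS set* [17] (see also [13, Section 1]).

The literature states (V3) for inclusion in a reachability set. We apply it to $\{\ell_1\}\times Z\times\{\mathbf 0\}$, where $Z$ is the given Presburger set.

## 3 Describing the Reachability Relation with a VASS

### 3.1 Preliminary properties

Silent processes can be added to a run. The following lemma is in the spirit of the copypaste property of [11].

**Lemma 3.1.** *For every run $C\xrightarrow{w}C'$ there is a map $f:Q_A\cup\mathrm{supp}(C)\to Q_A\cup\mathrm{supp}(C')$, equal to the identity on $Q_A$, such that*

$$C+\Delta\xrightarrow{w}C'+f(\Delta)$$

*for every multiset $\Delta$ over the domain of $f$. Here $f$ is extended additively.*

*Proof.* For each waiting state $p\in\mathrm{supp}(C)$, choose a process that starts in $p$. Let $f(p)$ be the first action state it visits, or its last state if it visits none. An extra process placed in $p$ copies the receptions of the chosen process for as long as it is asleep. Extra processes never broadcast, so once awake they stay where they are. ∎

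Write $C_0\sqsubseteq C$ if $C_0\le C$ and the two have the same support. A *basis* of $X$ is a finite subset $B\subseteq X$ such that every element of $X$ is $\sqsubseteq$-above an element of $B$. The next argument is in the style of Valk and Jantzen [20].

**Lemma 3.2.** *A basis of a VASS set $X$ can be computed.*

*Proof.* Start with $B=\emptyset$. By (V1), test whether $X$ has an element that is $\sqsubseteq$-above no element of $B$. If so, find one by enumeration, add it to $B$, and repeat. Dickson's lemma ensures termination. ∎

### 3.2 Building the VASS

**Proposition 3.3.** *For every regular language $K$ of sequences of broadcasts, $\{(C,C')\mid C\xrightarrow{w}C'\text{ for some }w\in K\}$ is effectively a VASS set.*

As in [12], we count together the sleeping processes that will wake up in the same state at the same time. Unlike [12], we also keep track of the exact first and last configurations.

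A *label* is a pair $\lambda=(d,h)\in Q\times\{0,\dots,|Q_W|\}$, and we set $\mathrm{ex}(\lambda)=\{d\}\cap Q_A$. A *layout* $\Pi$ assigns a set $\Pi(\lambda)\subseteq Q_W$ to every label. The VASS has counters $\mathsf{in}_q$ and $\mathsf{out}_q$ for $q\in Q$, which hold the result. It also has working counters $\mathsf x_q$ for $q\in Q_A$ and $\mathsf x_\lambda$ for labels $\lambda$. Its location stores a layout, and it runs in three phases.

1. *Loading.* It chooses a layout $\Pi$. Any number of times, it increments some $\mathsf{in}_q$ together with $\mathsf x_q$ if $q\in Q_A$, or together with some $\mathsf x_\lambda$ such that $q\in\Pi(\lambda)$.
2. *Simulation.* It performs moves of two kinds, and checks that the simulated broadcasts form a word of $K$.
   - *Broadcast $(q,!!m,q')$.* It replaces $\Pi$ by a layout $\Pi'$ such that $\delta(p,m)$ meets $\Pi'(\lambda)\cup\mathrm{ex}(\lambda)$ for all $\lambda$ and all $p\in\Pi(\lambda)$. It decrements $\mathsf x_q$. It then increments $\mathsf x_{q'}$ if $q'\in Q_A$, and otherwise some $\mathsf x_\lambda$ with $q'\in\Pi'(\lambda)$.
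   - *Release.* For $\lambda=(d,h)$ with $d\in Q_A$ and $\Pi(\lambda)=\emptyset$, it moves a unit from $\mathsf x_\lambda$ to $\mathsf x_d$.
3. *Unloading.* It moves units from $\mathsf x_q$ to $\mathsf{out}_q$. It also moves units from $\mathsf x_\lambda$ to $\mathsf{out}_d$ when $\lambda=(d,h)$, $d\in Q_W$ and $\Pi(\lambda)\subseteq\{d\}$.

*Proof of soundness.* Given a run of the VASS, we build a run of the network from the loaded configuration, with one process for each unit in the working counters. We maintain the following invariant: a process counted in $\mathsf x_q$ is in $q$, and a process counted in $\mathsf x_\lambda$ is in $\Pi(\lambda)\cup\mathrm{ex}(\lambda)$.

At a broadcast, the condition on $\Pi'$ provides receptions that preserve the invariant. A release also preserves it. Unloading a unit records the true state of its process. So if all working counters end at zero, the $\mathsf{out}$ counters hold the last configuration.

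*Proof of completeness.* Fix a run with messages $m_1,\dots,m_L$. A *passive path* from $(p,i)$ to $(d,j)$ is a sequence $p=p_i,\dots,p_j=d$ with $p_l\in\delta(p_{l-1},m_l)$ for $i<l\le j$. Such a path never leaves an action state.

For $d\in Q_W$, let $\Pi_i(d,0)$ be the set of waiting states $p$ with a passive path from $(p,i)$ to $(d,L)$. Let $\Pi_i(d,h)=\emptyset$ for $h\neq0$.

For $d\in Q_A$, let $R_{d,j}(i)$ be the set of waiting states $p$ for which $j$ is the *least* time with a passive path from $(p,i)$ to $(d,j)$. By minimality, each $p\in R_{d,j}(i)$ has an $m_{i+1}$-successor in $R_{d,j}(i+1)$ if $j>i+1$, and it has the successor $d$ if $j=i+1$. So the times $i$ with $R_{d,j}(i)\ne\emptyset$, if there are any, form an interval ending at $j-1$. Call this interval, extended by $j$, the *lifetime* of $(d,j)$.

For fixed $d$ and $i$, the sets $R_{d,j}(i)$ are pairwise disjoint. Hence at most $|Q_W|+1$ of the lifetimes for $d$ contain $i$. Since lifetimes are intervals, we can give each $(d,j)$ a label $(d,h)$ so that overlapping lifetimes get different labels. Let $\Pi_i$ map this label to $R_{d,j}(i)$ during the lifetime of $(d,j)$, and map unused labels to $\emptyset$. Consecutive layouts then satisfy the broadcast condition.

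Consider a process that is asleep at time $0$, or falls asleep at time $i$, and let $p$ be its state.

- If it sleeps until the end and finishes in $d$, count it in $\mathsf x_{(d,0)}$. This counter can be unloaded because $\Pi_L(d,0)=\{d\}$.
- If it next wakes up in $d$, count it under the label of the pair $(d,j)$ with $p\in R_{d,j}(i)$. Release it at time $j$, when the layout of that label is empty.

In the second case the release happens no later than the actual wake-up. So every broadcast finds a unit in the counter of its sender, and all units can be unloaded at the end. ∎

In particular, $\mathit{Reach}$ and $\mathit{Good}_F$ are effectively VASS sets.

## 4 Solving AS-Synchro for One Waiting State

In this section $F=\{q_f\}$ with $q_f\in Q_W$, and we write $\mathit{Good}$ for $\mathit{Good}_F$. Inclusion between two VASS sets is undecidable in general [14]. We avoid this obstacle by interpolation.

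**Theorem 4.1.** *If $\mathit{Reach}\subseteq\mathit{Good}$, then there is a Presburger set $Z$ with $\mathit{Reach}\subseteq Z\subseteq\mathit{Good}$.*

The idea is to replay, inside a large configuration, a run that gathers a small one. The replay puts a fixed number of processes in $q_f$ and sends all the surplus occupants of $q_f$ to one common state. As $q_f$ keeps no trace of where a process came from, successive replays convert processes from one state into another. We use these conversions to bring configurations close to a coordinate axis, where (V2) applies. Working with infinite sequences of configurations spares us the computation of thresholds.

Until the end of the proof we assume $\mathit{Reach}\subseteq\mathit{Good}$.

### 4.1 Shortcuts and wild sequences

A *shortcut* is a Presburger relation contained in $\to^*$. Suppose that $Y$ is a Presburger set, that $e$ is a fixed vector, and that $C\to^*C+e$ for all $C\in Y$. Then *iterating $e$* is a shortcut, namely

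$$\{(C,C+te)\mid t\in\mathbb N,\text{ and } C+ie\in Y\text{ for all }0\le i<t\}.$$

An infinite sequence $(C_j)$ in $\mathit{Reach}$ is *wild* if every Presburger subset of $\mathit{Good}$ contains $C_j$ for only finitely many $j$. Subsequences of wild sequences are wild, and we freely discard finitely many terms.

**Lemma 4.2.**

1. *If no set $Z$ as in Theorem 4.1 exists, then there is a wild sequence.*
2. *If $(C_j)$ is wild and one shortcut $R$ contains all the pairs $(C_j,C'_j)$, then $(C_j')$ is wild.*
3. *A wild sequence has at least two unbounded coordinates.*

*Proof.* (1) List the Presburger subsets of $\mathit{Good}$ as $Z_1,Z_2,\dots$, and choose $C_j\in\mathit{Reach}\setminus(Z_1\cup\dots\cup Z_j)$.

(2) The $C'_j$ are reachable. If a Presburger set $Z\subseteq\mathit{Good}$ contains infinitely many of them, then $R^{-1}(Z)$ is a Presburger subset of $\mathit{Good}$ containing infinitely many $C_j$.

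(3) Otherwise a subsequence lies on a line $\{C+tq\mid t\in\mathbb N\}$ with $q\in Q$. The set $\{t\mid C+tq\in\mathit{Good}\}$ is a VASS set, hence Presburger by (V2). So the intersection of the line with $\mathit{Good}$ is Presburger. It contains the subsequence because $\mathit{Reach}\subseteq\mathit{Good}$. ∎

### 4.2 Rules

A configuration is *plain* if it has the form $k\cdot q_f+v$ with $k\ge1$ and $v\in\mathbb N^{Q_A}$. We write it $(k,v)$.

A *rule* $\pi$ consists of a plain *source* $(k_\pi,u_\pi)$ and an *outlet* $\tau_\pi\in Q_A\cup\{q_f\}$ such that, with $\kappa_\pi=k_\pi+|u_\pi|$,

$$(k,v)\to^*(\kappa_\pi,\;v-u_\pi)+(k-k_\pi)\cdot\tau_\pi\qquad\text{for all }k\ge k_\pi,\ v\ge u_\pi. \tag{$*$}$$

Applying a rule is a shortcut. Every reachable plain configuration is the source of a rule: apply Lemma 3.1 to a run from it to the target, and take $f(q_f)$ as the outlet. If $\tau_\pi\in Q_A$, then $u_\pi\neq\mathbf 0$, since $(k,\mathbf 0)$ is terminal.

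For $S\subseteq Q_A$, define

$$\mathrm{Out}(S)=\{\tau_\pi\mid \pi\text{ is a rule and }\mathrm{supp}(u_\pi)\subseteq S\}\cap Q_A .$$

This set grows with $S$. We call $S$ *closed* if $\mathrm{Out}(S)\subseteq S$.

An *$S$-sequence* is a wild sequence of plain configurations $(k_j,v_j)$ with $\mathrm{supp}(v_j)\subseteq S$. It is *full* if $v_j(c)\to\infty$ for all $c\in S$. By Lemma 4.2(3), an $S$-sequence can exist only if $S\ne\emptyset$.

**Lemma 4.3.** *If there is a wild sequence, then there is a full $S'$-sequence for some $S'\subseteq Q_A$. If the given sequence is an $S$-sequence $(k_j,v_j)$, we can moreover ensure that:*

- *$S'$ contains every $c$ such that $v_j(c)\to\infty$;*
- *every $c\in S'$ is unbounded in $(v_j)$ or belongs to $\mathrm{Out}(S)$.*

*Proof.* Pass to a subsequence $(C_j)$ in which each coordinate is either constant, or positive and strictly increasing. Take a run from $C_1$ to the target, and let $f$ be the map of Lemma 3.1. The shortcut $C_1+\Delta\mapsto|C_1|\cdot q_f+f(\Delta)$ applies to every $C_j$, and yields a wild sequence of plain configurations.

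In this sequence, an action coordinate tends to infinity if it is the image under $f$ of an increasing coordinate. Otherwise it is identically zero. Let $S'$ consist of the coordinates of the first kind. For an $S$-sequence, the only occupied waiting state is $q_f$, and $f(q_f)\in\mathrm{Out}(S)\cup\{q_f\}$. This gives the two additional properties. ∎

**Lemma 4.4.** *Let $S$ be closed, let $U\subseteq S$, and suppose that there is a full $U$-sequence. Let $\pi$ be a rule with $\mathrm{supp}(u_\pi)\subseteq U$ and $\tau_\pi\in Q_A$. Then there is an $S$-sequence $(\kappa_\pi,v_j)$ such that $v_j(c)\to\infty$ for all $c\in U\cup\{\tau_\pi\}$.*

*Proof.* Take a nondecreasing subsequence $(C_j)$ of the full $U$-sequence with $|C_1|\ge k_\pi$. Apply a rule with source $C_1$, which leaves at least $k_\pi$ processes in $q_f$. Then apply $\pi$, which leaves exactly $\kappa_\pi$. Both outlets lie in $S\cup\{q_f\}$, and each rule removes only a fixed multiset of awake processes. We thus get an $S$-sequence $(\kappa_\pi,v'_j)$ in which $\mu_j=\min_{c\in U}v'_j(c)$ tends to infinity.

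On the configurations $(\kappa_\pi,v)$ with $v\ge u_\pi$, the rule $\pi$ is the translation by $|u_\pi|\tau_\pi-u_\pi$. Iterate it $\lfloor\mu_j/(2|u_\pi|)\rfloor$ times on the $j$-th term. All coordinates in $U$ remain at least $\mu_j/2$, and the coordinate $\tau_\pi$ tends to infinity. ∎

Suppose now that Theorem 4.1 fails. By Lemmas 4.2 and 4.3 there is a $Q_A$-sequence, and $Q_A$ is closed. **We fix a closed set $S$, minimal under inclusion, for which an $S$-sequence exists.** Let $O=\mathrm{Out}(S)$, so that $O\subseteq S$.

**Lemma 4.5.**

1. *There is a full $S$-sequence.*
2. *No $S$-sequence has a bounded coordinate in $S\setminus O$.*

*Proof.* (1) By Lemma 4.3, there is a full $U$-sequence for some $U\subseteq S$. Take $U$ maximal. For $\tau\in\mathrm{Out}(U)$, Lemma 4.4 followed by Lemma 4.3 gives a full $U'$-sequence with $U\cup\{\tau\}\subseteq U'\subseteq S$. Hence $\tau\in U$. So $U$ is closed, and $U=S$ by minimality.

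(2) Let $c$ be such a coordinate. Lemma 4.3 gives an $(S\setminus\{c\})$-sequence. The set $S\setminus\{c\}$ is closed, because $\mathrm{Out}(S\setminus\{c\})\subseteq O\subseteq S\setminus\{c\}$. This contradicts minimality. ∎

### 4.3 Loops

Assume in this subsection that $O\neq\emptyset$. For each $\tau\in O$, fix a rule $\pi_\tau$ with outlet $\tau$ and $\mathrm{supp}(u_{\pi_\tau})\subseteq S$. Choose $a\in O$ for which $\kappa_{\pi_a}$ is minimal, and let $\kappa=\kappa_{\pi_a}$. By Lemmas 4.5(1) and 4.4, there is a full $S$-sequence of the form $(\kappa,v_j)$.

A vector $e\in\mathbb Z^S$ is a *loop*, with *threshold* $\theta$, if $(\kappa,v)\to^*(\kappa,v+e)$ for every $v\in\mathbb N^S$ whose entries are all at least $\theta$. A sum of loops is a loop. The entries of a loop sum to zero, since runs preserve the number of processes.

**Lemma 4.6.** *There are loops $e_\tau$, for $\tau\in O$, with the following property. If $\varphi\in\mathbb R^S$ is not constant and attains its maximum at $\tau\in O$, then $\varphi\cdot e_\tau>0$.*

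*Proof.* Let $\beta_j$ be a rule with source $(\kappa,v_j)$. Its outlet lies in $O\cup\{q_f\}$. Fix $h$ with $\kappa+|v_h|\ge k_{\pi_a}$.

Let $\tau\in O$, and let $j$ satisfy $\kappa+|v_j|\ge k_{\pi_\tau}$. Starting from $(\kappa,v)$ with all entries of $v\in\mathbb N^S$ large, apply in turn $\beta_j,\pi_\tau,\beta_h,\pi_a$. By $(*)$, the first two rules lead to

$$(\kappa+|v_j|,\;v-v_j)\qquad\text{and then}\qquad\big(\kappa_{\pi_\tau},\;v-v_j-u_{\pi_\tau}+(\kappa+|v_j|-k_{\pi_\tau})\tau\big).$$

Since $\kappa_{\pi_\tau}\ge\kappa$, the rule $\beta_h$ applies. It leaves at least $\kappa+|v_h|$ processes in $q_f$, so $\pi_a$ applies and leaves exactly $\kappa$. These last two rules change the awake part by a vector of $\mathbb Z^S$ that depends only on $\tau$. Hence

$$|v_j|\,\tau-v_j+d_\tau$$

is a loop, where $d_\tau\in\mathbb Z^S$ does not depend on $j$.

Fix $j$ large enough for all $\tau\in O$, and such that every entry of $v_j$ exceeds every norm $\|d_\tau\|_1$. Let $e_\tau$ be the corresponding loops. As the entries of $e_\tau$ sum to zero, we may shift and rescale $\varphi$ so that its maximum is $\varphi(\tau)=1$ and its minimum is $\varphi(c)=0$. Then

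$$\varphi\cdot e_\tau\;\ge\;|v_j|-\varphi\cdot v_j-\|d_\tau\|_1\;\ge\;v_j(c)-\|d_\tau\|_1\;>\;0.\qquad∎$$

### 4.4 Interpolation and decidability

*Proof of Theorem 4.1.* We derive a contradiction in each of three cases.

*Case $O=\emptyset$.* Take a nondecreasing full $S$-sequence with first term $(k_1,v_1)$ and $v_1\ne\mathbf 0$. A rule with this source has outlet $q_f$, so it acts as the translation by $|v_1|q_f-v_1$. Iterate it on each term for as long as it applies. When it stops, some coordinate $c\in S$ is below $v_1(c)$. The same $c$ occurs for infinitely many terms, which contradicts Lemma 4.5(2).

*Case $\emptyset\neq O\ne S$.* We claim that some nonnegative rational combination of the $e_\tau$ is positive on all of $O$. Otherwise Farkas' lemma gives a nonzero $\varphi\ge0$, supported in $O$, with $\varphi\cdot e_\tau\le0$ for all $\tau\in O$. This $\varphi$ vanishes on $S\setminus O$, so it is not constant and attains its maximum in $O$. That contradicts Lemma 4.6.

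Clearing denominators gives a loop $e$ that is positive on $O$. Let $\theta$ be a threshold for $e$. For large $j$, iterate $e$ from $(\kappa,v_j)$ until some entry is below $\theta$. This happens because $e$ has a negative entry. The entry that fell below $\theta$ lies in $S\setminus O$, since those in $O$ have only grown. Passing to a subsequence again contradicts Lemma 4.5(2).

*Case $O=S$.* We claim that every $x\in\mathbb Z^S$ whose entries sum to zero is a nonnegative rational combination of the $e_\tau$. Otherwise Farkas' lemma gives $\varphi$ with $\varphi\cdot x>0$ and $\varphi\cdot e_\tau\le0$ for all $\tau\in S$. The first inequality shows that $\varphi$ is not constant, so the others contradict Lemma 4.6.

Hence, for each $c\in S\setminus\{a\}$, some multiple $N_c(a-c)$ with $N_c\ge1$ is a loop. Let $\theta$ be a common threshold. For large $j$, start from $(\kappa,v_j)$ and iterate these loops one after the other. Stop the loop for $c$ when coordinate $c$ lies in $[\theta,\theta+N_c)$. All entries stay at least $\theta$ throughout. The result is a wild sequence in which only $a$ can be unbounded, contradicting Lemma 4.2(3). ∎

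**Theorem 4.7.** *AS-Synchro is decidable when the target is a single waiting state.*

*Proof.* Run two searches in parallel. The first examines the finite networks with $n=2,3,\dots$ processes, looking for a reachable configuration outside $\mathit{Good}$. The second enumerates Presburger sets $Z$. It tests $\mathit{Reach}\subseteq Z$ by applying (V1) to $\mathit{Reach}\setminus Z$, and it tests $Z\subseteq\mathit{Good}$ by (V3). By Theorem 4.1, exactly one of the searches succeeds. ∎

### 4.5 Lower Bound

**Theorem 4.8.** *AS-Synchro is Ackermann-hard when the target is a single waiting state.*

*Proof.* Synchro is Ackermann-hard for a waiting target $q_f$ [12, Section 3], and we reduce it to the complement of AS-Synchro. Given $P$, we add action states $s,h$, waiting states $e,z$, and four new messages. The new initial state is $s$ and the new target is $\{z\}$. We add the following transitions:

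- $(s,!!\mathsf{init},e)$, $(e,?\mathsf{init},h)$, $(e,?\mathsf{go},q_{in})$, $(h,!!\mathsf{go},h)$ and $(h,!!\mathsf{check},z)$;
- $(q,!!\mathsf{fin},z)$ for every action state $q$, and $(p,?\mathsf{fin},z)$ for every waiting state $p$, old or new;
- $(p,?\mathsf{check},h)$ for every waiting state $p\ne q_f$, and $(z,?m,h)$ for every message $m\ne\mathsf{fin}$.

If some process is awake, the awake processes can reach the target by broadcasting $\mathsf{fin}$ in turn. So AS-Synchro fails exactly when some terminal configuration outside the target is reachable.

Suppose that $P$ synchronizes with $n$ processes. The messages $\mathsf{init}\,(\mathsf{init}\;\mathsf{go})^n$ lead to $h+n\cdot q_{in}$. Replaying the run of $P$ and then broadcasting $\mathsf{check}$ gives the terminal configuration $z+n\cdot q_f$.

Conversely, take an execution that ends in a terminal configuration outside the target. Its last message is not $\mathsf{fin}$. Call the processes in $\{h,z\}$ *helpers*; a helper remains one forever. There is a helper at the end. Otherwise only $\mathsf{init}$ was ever sent, at least twice, and its second occurrence creates a helper.

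Any helper other than the last sender would be in $h$ after the last step, hence awake. So there is exactly one helper, its last message is $\mathsf{check}$, and all other processes end in $q_f$. The helper never visited a state of $P$, since entering $P$ requires a $\mathsf{go}$ from an existing helper. Each other process entered $q_{in}$ and then moved only by transitions of $P$. Regarding it as idle in $q_{in}$ before its entry, we get a run of $P$ that gathers these processes in $q_f$. ∎

## 5 Solving AS-Synchro for Sets of Action States

When no target state can receive, a replay never disturbs the processes already in the target. A finite test then suffices.

**Theorem 5.1.** *AS-Synchro is decidable when $F\subseteq Q_A$.*

*Proof.* Compute a basis $B$ of $\mathit{Reach}$ by Lemma 3.2. The condition $B\subseteq\mathit{Good}_F$ is decidable and necessary, and we show that it is sufficient.

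Let $C\in\mathit{Reach}\setminus\mathit{Sync}_F$. Write $C=C_0+\Delta$ with $C_0\in B$ and $C_0\sqsubseteq C$, and take a run from $C_0$ to some $C_0'\in\mathit{Sync}_F$. By Lemma 3.1, $C\to^*C_0'+f(\Delta)$. Since $f$ fixes the states of $F$, the multiset $f(\Delta)$ has no more processes outside $F$ than $\Delta$. Moreover, $C_0$ has a process outside $F$, because it has the same support as $C$. The number of processes outside $F$ has therefore decreased. The new configuration is reachable, so we conclude by induction. ∎

## 6 AS-Synchro is Undecidable for Two Target States

Two target states can retain two numbers after a failed attempt to gather, and this is enough to encode Hilbert's tenth problem [18]. Our protocol has $x$ *workers* and $y$ *clients*. The workers can put at most $Mx^r$ clients to sleep together, for suitable constants $M$ and $r$. The scheduler can create more clients than this exactly when a given polynomial has a root.

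A random scheduler will also make every possible wrong move, so no wrong move may cause lasting damage. We therefore use no leader. Each sleeping process checks for itself the messages it hears, and simply wakes up if they are wrong.

### 6.1 Polynomials and languages

Let $D\in\mathbb Z[z_1,\dots,z_k]$ be nonzero. It is undecidable whether $D$ has a root in $\mathbb N^k$. By adding a variable, we may assume that $z_k$ does not occur in $D$.

Put $\sigma=z_1+\dots+z_k$ and $r=\deg(D^2)+2$. Let $M\ge1$ bound the absolute values of the coefficients of $\sigma(1-D^2)$. Define

$$G_1=M\big((\sigma+1)^r-\sigma^r-1\big)+\sigma(1-D^2),\qquad G_2=M\sigma^r .$$

In the first summand of $G_1$, every monomial of degree between $1$ and $r-1$ has coefficient at least $2M$. So $G_1$ and $G_2$ are nonzero, have nonnegative coefficients, and have no constant term. With $g(x)=M((x+1)^r-x^r)$, we have the following two facts.

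- **(A)** If $D$ has no root, then $G_1(z)\le g(x)$ whenever $|z|\le x$.
- **(B)** If $D$ has a root, then for every large enough $x$ there is $z$ with $|z|=x$ and $G_1(z)\ge g(x)+1$.

For (A), use $D^2\ge1$ and the monotonicity of $g$. For (B), pad a root using $z_k$, which gives $G_1(z)=g(x)-M+x$.

The messages are $\mathsf{new}$, $\mathsf{done}$, $\mathsf{move}$, $\mathsf{tick}$, and $\mathsf{up}_{i,l},\mathsf{down}_{i,l}$ for $1\le i\le k$ and $1\le l\le r$. With a monomial $z_{i_1}\cdots z_{i_l}$ we associate a regular language, defined by

$$L()=\{\mathsf{tick}\},\qquad L(i_1,\dots,i_l)=\mathsf{down}_{i_l,l}^{\,*}\,\big(L(i_1,\dots,i_{l-1})\;\mathsf{up}_{i_l,l}\big)^*.$$

For $p\in\{1,2\}$, write $G_p$ as a sum of monomials with coefficient $1$, allowing repetitions. Let $L_p$ be the concatenation of their languages, and let $\mathit{Suf}_p$ be the set of suffixes of words of $L_p$. As there is no constant term, every $\mathsf{tick}$ in these words is immediately followed by an $\mathsf{up}$ message.

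### 6.2 The protocol

The protocol $P_D$ has the following action states:

- $q_{in}$ and $q_c$;
- the *working states* $(i,b)$, with a *colour* $1\le i\le k$ and bits $b\in\{0,1\}^r$. We write $q_0=(1,\mathbf 0)$.

Its waiting states are:

- $s_w$ and $s_c$, which form the target $F$;
- the *listening states* $[p,K]$, where $p\in\{1,2\}$ and $K$ is a nonempty left quotient of $\mathit{Suf}_p$. There are finitely many of them.

A process in $[p,K]$ is a *$p$-listener*. The two kinds of listener have these parameters.

| $p$ | home state | closing message | exit state |
|---|---|---|---|
| 1 | $q_{in}$ | $\mathsf{new}$ | $q_c$ |
| 2 | $q_c$ | $\mathsf{done}$ | $s_c$ |

The broadcasts are as follows.

- From $q_{in}$, a process may broadcast $\mathsf{new}$ and go to $q_0$.
- From the home state for $p$, it may broadcast $\mathsf{tick}$ and go to $[p,\mathsf{tick}^{-1}\mathit{Suf}_p]$.
- From $(i,b)$, it may change bit $l$ from $0$ to $1$ while broadcasting $\mathsf{up}_{i,l}$, or from $1$ to $0$ while broadcasting $\mathsf{down}_{i,l}$.
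- From $(i,b)$, it may also broadcast $\mathsf{move}$ and go to any $(i',\mathbf 0)$, or broadcast $\mathsf{done}$ and go to $s_w$.

The receptions are deterministic.

- Every message other than $\mathsf{done}$ leads from $s_w$ to $q_0$, and from $s_c$ to $q_c$.
- In $[p,K]$, a message $m$ with $m^{-1}K\neq\emptyset$ leads to $[p,m^{-1}K]$.
- In $[p,K]$ with $\varepsilon\in K$, the closing message for $p$ leads to the exit state for $p$. We say that the listener is *promoted*.
- In all other cases, a listener returns to its home state.

The variant $P'_D$ replaces the receptions of $s_w$ by the broadcast $(s_w,!!\mathsf{move},q_0)$, so that $s_w$ is an action state. Lemmas 6.1 to 6.4 hold for both protocols.

The *workers* are the processes in a working state or in $s_w$. The *clients* are the $2$-listeners and the processes in $q_c$ or $s_c$. The remaining processes are *fresh*. Workers and clients never change class. Both are created only in $\mathsf{new}$ steps, each of which creates exactly one worker.

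### 6.3 Correctness of the reduction

**Lemma 6.1.** *Let $p\in\{1,2\}$.*

1. *A step of an execution promotes at most $G_p(z)$ of the $p$-listeners, for some $z$ such that $|z|$ is at most the number of workers before the step.*
2. *Suppose that $z_i$ processes are in working states of colour $i$, for each $i$, and that $N\le G_p(z)$ processes are in the home state for $p$. Then these processes can broadcast a word of $L_p$ after which the latter $N$ are all promoted by the closing message.*

*Proof.* (1) Among the promoted listeners, consider the one that has been listening longest. The messages from its $\mathsf{tick}$ up to the closing message, the latter excluded, form a word $w\in\mathit{Suf}_p$. This word contains a $\mathsf{tick}$ for each promoted listener.

Let $z_i$ be the number of processes in working states of colour $i$ just after the first letter of $w$. Since $w$ contains no $\mathsf{new}$, $\mathsf{move}$ or $\mathsf{done}$, the set of processes of each colour stays the same during the rest of $w$.

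We show by induction on $l$ that a factor of $w$ which is a suffix of a word of $L(i_1,\dots,i_l)$ has at most $z_{i_1}\cdots z_{i_l}$ ticks. This is clear for $l=0$. For $l\ge1$, the factor consists of some messages $\mathsf{down}_{i_l,l}$ followed by

$$w_1\,\mathsf{up}_{i_l,l}\;\cdots\;w_t\,\mathsf{up}_{i_l,l},$$

where each $w_h$ is a suffix of a word of $L(i_1,\dots,i_{l-1})$. No message of a $w_h$ changes bit $l$. So the $t$ displayed $\mathsf{up}$ messages come from distinct processes of colour $i_l$, and $t\le z_{i_l}$. The induction hypothesis gives the claim.

Finally, $w$ is a concatenation of such factors, possibly empty, one for each monomial of $G_p$. So it has at most $G_p(z)$ ticks.

(2) We show by induction on $l$ that, whatever the current bits, a word of $L(i_1,\dots,i_l)$ can be broadcast with any prescribed number of ticks between $1$ and $z_{i_1}\cdots z_{i_l}$. This is clear for $l=0$. For $l\ge1$, first lower bit $l$ of all $z_{i_l}$ processes of colour $i_l$. Split the prescribed number into at most $z_{i_l}$ positive parts, each at most $z_{i_1}\cdots z_{i_{l-1}}$. Produce each part by induction, and follow it by $\mathsf{up}_{i_l,l}$.

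Now distribute $N$ among the monomials of $G_p$, using the empty word for those that get no tick. This gives a word of $L_p$ with exactly $N$ ticks, one for each of the $N$ processes. Each of them hears the remainder of this word, so it ends in a state $[p,K]$ with $\varepsilon\in K$. ∎

**Lemma 6.2.** *Let $C$ be reachable. If all processes of $C$ are asleep, then $C\in\mathit{Sync}_F$. Otherwise $C$ can reach a configuration that has a worker and in which every process is in a working state or in $q_c$.*

*Proof.* Suppose that all processes are asleep. The last message put its sender to sleep, so it is $\mathsf{done}$ or $\mathsf{tick}$. No listener remains after $\mathsf{done}$, so in the first case $C\in\mathit{Sync}_F$.

The second case is impossible. After a $\mathsf{tick}$ every worker is awake, so there would be no worker, and only ticks would ever have been sent. As $n\ge2$, there would be at least two of them. But $\mathsf{tick}\,\mathsf{tick}$ is not a factor of $L_1$, so the last tick would have woken the sender of the previous one.

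Suppose now that some process is awake. We first obtain an awake worker. An awake fresh process can broadcast $\mathsf{new}$. An awake client can broadcast $\mathsf{tick}$, which suffices because there is a worker whenever there is a client.

Let this worker broadcast $\mathsf{move}$, which wakes every sleeping process. In $P'_D$, let the processes in $s_w$ broadcast $\mathsf{move}$ as well. Finally, let every fresh process broadcast $\mathsf{new}$. ∎

**Lemma 6.3.** *If $D$ has no root, then $\mathit{Reach}\subseteq\mathit{Good}_F$.*

*Proof.* Every reachable configuration, with $x$ workers and $y$ clients, satisfies $y\le Mx^r$. Indeed, this holds initially. A $\mathsf{new}$ step raises $x$ by one, and by Lemma 6.1(1) and (A) it raises $y$ by at most $g(x)=M(x+1)^r-Mx^r$.

By Lemma 6.2, it suffices to treat a reachable configuration that has a worker and in which all processes are in working states or in $q_c$. Its vector of colours $z$ satisfies $y\le Mx^r=G_2(z)$. Apply Lemma 6.1(2) to all the clients, and then let the workers broadcast $\mathsf{done}$ in turn. The first $\mathsf{done}$ sends all clients to $s_c$, and the later ones wake nobody. We arrive in $\mathit{Sync}_F$. ∎

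**Lemma 6.4.** *If $D$ has a root, then $\mathit{Reach}\not\subseteq\mathit{Good}_F$.*

*Proof.* Let (B) hold for all $x\ge x_0$. Start by creating $x_0$ workers with $\mathsf{new}$. Then repeat the following round, in which $x$ is the current number of workers.

- The workers use $\mathsf{move}$ to take the colours $z$ given by (B).
- Lemma 6.1(2) is applied to $g(x)+1$ fresh processes.
- Another fresh process broadcasts $\mathsf{new}$, which turns them into clients.

When there are $x_1$ workers, the number of clients is

$$y=Mx_1^r-Mx_0^r+(x_1-x_0).$$

For large $x_1$, this exceeds $Mx_1^r$. With $n=x_1+y$ processes, no fresh process remains, so the numbers of workers and clients never change again.

Suppose that the execution can be extended to $\mathit{Sync}_F$. Then all $y$ clients end in $s_c$. Every message other than $\mathsf{done}$ leaves $s_c$ empty, so they all entered it during the final block of $\mathsf{done}$ messages. No listener survives the first message of this block, so they were all promoted in a single step. Lemma 6.1(1) then gives $y\le Mx_1^r$, a contradiction. ∎

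**Theorem 6.5.** *AS-Synchro is undecidable for every fixed $(n_W,n_A)$ with $n_W\ge1$ and $n_W+n_A\ge2$. AS-Termination is undecidable. Both results hold for protocols with deterministic receptions.*

*Proof.* By Lemmas 6.3 and 6.4, AS-Synchro holds for $P_D$, and likewise for $P'_D$, exactly when $D$ has no root. This settles the cases $(2,0)$ and $(1,1)$. Adding unreachable states to the target gives the others.

In $P_D$, every action state has an outgoing broadcast. By Lemma 6.2, its reachable terminal configurations are therefore exactly its reachable configurations in $\mathit{Sync}_F$. So AS-Termination also holds exactly when $D$ has no root. ∎

Give output $1$ to $s_w$ and $s_c$, and output $0$ to the other states of $P_D$. We obtain the following consequence for consensus protocols. The same question is decidable for population protocols [7].

**Corollary 6.6.** *Given a Wait-Only protocol with Boolean outputs on its states, it is undecidable whether, for every $n\ge2$ and with probability one, all processes eventually output $1$ forever.*

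## 7 Liveness under Fair and Random Schedulers

We finish with properties of infinite executions, given by Büchi automata that read the sequence of broadcasts. These include LTL properties over broadcasts and the repeated coverability property of [12].

An infinite execution is *fair* if every process that is able to broadcast eventually does so. A process able to broadcast remains so until it does. Hence weak and strong fairness towards processes coincide in this model.

**Theorem 7.1.** *For Wait-Only protocols, the following hold.*

1. *Given a Büchi automaton, one can decide whether it accepts some fair infinite execution.*
2. *Given a deterministic Büchi automaton, one can decide whether, for every $n\ge2$, the execution is almost surely infinite and accepted.*
3. *Given a broadcast $t$, it is undecidable whether, for every $n\ge2$, $t$ is almost surely taken only finitely often.*

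*Proof.* (1) Call a run *complete* if every process able to broadcast at its start does so during the run. We claim that an accepted fair execution exists if and only if there are an accepting state $s$ and a configuration $C$ such that:

- some execution reaches $C$ along a word that leads the automaton to $s$;
- some nonempty complete run goes from $C$ to $C$ along a word that leads from $s$ to $s$.

Given an accepted fair execution, some pair $(C,s)$ with $s$ accepting recurs infinitely often. Two sufficiently distant occurrences delimit a complete run. Conversely, repeat the complete run forever. A process able to broadcast then does so by the end of the next repetition.

To express completeness, add a marked copy of each state that has a broadcast. The copy has the same outgoing transitions as the original, all leading to unmarked states. A complete run from $C$ to $C$ is then a run from the marked version of $C$ to the unmarked one. By Proposition 3.3, the suitable configurations $C$ form a VASS set for each $s$, and (V1) applies.

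(2) Make the automaton complete and consider its product with the network. The property holds if and only if, from every reachable pair $(C,s)$, some nonempty run leads the automaton to an accepting state. For each $s$, the configurations $C$ such that $(C,s)$ is reachable form a VASS set, by Proposition 3.3. By Lemma 3.1, the required condition passes from $C$ to every $C'\sqsupseteq C$. So it suffices to check it on a basis, which Lemma 3.2 provides.

(3) Take $P_D$ and $t=(q_0,!!\mathsf{move},q_0)$. If $D$ has no root, the execution almost surely terminates. Otherwise, for some $n$, it leaves $\mathit{Good}_F$ with positive probability. By Lemma 6.2, every later configuration has an awake process and can reach a configuration with a process in a working state. That process can move to $q_0$ and take $t$. So, once the execution has left $\mathit{Good}_F$, it almost surely takes $t$ infinitely often. ∎

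Applying (1) to the automaton that accepts everything shows that one can decide whether a Wait-Only protocol terminates under all fair schedulers. By Theorem 6.5, one cannot decide whether it terminates under a random scheduler.
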